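\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pCap}{\operatorname{Cap}_{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Res}{\mathcal{R}_{p}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[Sharp criteria for $p$-hyperbolicity]{Sharp Criteria for the\\ $p$-Hyperbolicity of Submanifolds}
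\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<\infty$ we determine which upper bounds on the radial
curvatures of an ambient manifold, and on the radial tangency and convexity
of a submanifold, force the submanifold to be $p$-hyperbolic. This extends a
theorem of Holopainen, Markvorsen and Palmer to all exponents, removes its
hypothesis on the second fundamental form, and gives a converse. When no bound
on the second fundamental form is assumed, the necessary and sufficient
condition is explicit: a sign condition together with one integral test for
$p\le2$, or two for $p>2$. The tests remain necessary for minimal
submanifolds. We also obtain sharp lower bounds for the $p$-capacity of
extrinsic balls.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

In \cite{MP1} and \cite{MP2} Markvorsen and Palmer showed that transience
passes from a rotationally symmetric model space to the minimal, or almost
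minimal, submanifolds of any manifold with smaller radial curvatures, provided
the warping function of the model satisfies a balance condition. Holopainen,
Markvorsen and Palmer \cite{HMP} obtained a nonlinear version of this result.
They transplant a radial function to the submanifold and check that it is a
$p$-subsolution. The $p$-Laplacian of such a function contains a component of
the second fundamental form, multiplied by $p-2$. Their theorem therefore
requires $p\ge2$ and, for $p>2$, a pointwise bound on this component. The
second requirement is a real restriction even for minimal submanifolds.

The question behind these works is which bounds on an ambient manifold $N$ and
on the extrinsic geometry of a submanifold $S$ guarantee that $S$ is
\emph{$p$-hyperbolic}, that is, contains a compact set of positive
$p$-capacity. We answer it for the bounds considered in \cite{HMP} and for all
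$1<p<\infty$. The answer is simplest to state for minimal submanifolds. Let $N$
range over the manifolds with a pole whose radial curvatures are at most
$-w''/w$. Then all complete unbounded minimal submanifolds $S^m\subset N$ are
$p$-hyperbolic if and only if $w'\ge0$ near infinity,
\[
\int^{\infty}\frac{dt}{w^{(m-1)/(p-1)}}<\infty,
\quad\text{and, in case $p>2$,}\quad
\int^{\infty}\frac{dt}{\bigl(w^{2m-p}\,(w')^{p-2}\bigr)^{1/p}}<\infty .
\]
The first integral is finite exactly when the model is $p$-hyperbolic. The
second has no counterpart in the linear theory. It can be omitted when $w$ is
convex, but not in general.

The method of \cite{HMP} has since been applied to $p$-parabolicity, again for
$p\ge2$ and under a bound on the second fundamental form \cite{HP}. For $p=2$
there are further criteria involving a lower bound on the tangency \cite{EP},
weights \cite{HPR}, or conductivities \cite{GHMP}; we do not consider those
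hypotheses. Two special cases of our criteria are known by other means. Minimal
submanifolds of Cartan--Hadamard manifolds are $p$-hyperbolic for $p<m$ by the
Sobolev inequality of \cite{HS} (see \cite{XZ} for the sharp Euclidean constant
when $p\ge2$). If the ambient curvature is at most $-k^2<0$ and
$m\sup\Vert H_S\Vert<(m-1)k$, then $p$-hyperbolicity follows from eigenvalue
estimates; see \cite{BM} and \cite{CC}.

Instead of subsolutions we use the classical length--area method \cite{Fu},
applied to the gradient lines of the extrinsic distance. Moduli of curve
families on minimal surfaces were estimated by Miklyukov \cite{Mi}, and the
method is close to the Kelvin--Nevanlinna--Royden criterion \cite{GT}. The
point here is that a gradient line which advances slowly is long, but the
neighbouring lines then spread out quickly, and the two effects can be weighed
against each other exactly. The converse statements rest on Nash's embedding
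theorem \cite{Na}.

\subsection{Outline of the paper}
Sections \ref{secCap} and \ref{secConst} fix the notation and recall the
comparison theory we need. The main results are stated in Section
\ref{secMain}. Section \ref{secRes} treats a one-dimensional problem, to which
the capacity of a submanifold is reduced in Section \ref{secFlow}. Parabolic
examples are constructed in Section \ref{secEx}, and the proofs are completed
in Section \ref{secProofs}. Section \ref{secBounds} contains the sharp capacity
estimates.

\section{The $p$-capacity}\label{secCap}

Throughout, $1<p<\infty$, $m\ge2$, and
\[
a=\frac1{p-1}.
\]
For a compact subset $K$ of an open set $\Omega$ in a Riemannian manifold $M$,
\[
\pCap(K,\Omega)=\inf\Bigl\{\int_\Omega\Vert\nabla u\Vert^p\,d\mu\ :\
u\in C_0^\infty(\Omega),\ u\ge1\text{ on }K\Bigr\}.
\]
The manifold is \emph{$p$-hyperbolic} if $\pCap(K,M)>0$ for some compact $K$,
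and \emph{$p$-parabolic} otherwise. Let $d\theta^2$ denote the metric of the
unit sphere. For a smooth metric $ds^2+f(s)^2d\theta^2$ on $\R^m$, the balls
about the origin satisfy
\begin{equation}\label{eqModelCap}
\pCap(\bar B_\rho,B_R)=\Vol(\Sph^{m-1})
\Bigl(\int_\rho^R f^{-a(m-1)}\,ds\Bigr)^{1-p},\qquad \rho<R\le\infty .
\end{equation}
In particular, such a metric is $p$-parabolic if and only if
$\int^\infty f^{-a(m-1)}ds=\infty$; see \cite{Tr}.

\section{Comparison Constellations}\label{secConst}

Let $N^n$ be a complete manifold with a pole $o$, and let $r$ be the distance
from $o$. Let $S^m$ be a connected, complete, immersed submanifold without
boundary. The immersion need not be proper. We write $r$ also for the
restriction to $S$. The symbols $\nabla$, $\Delta$, $\Hess$ refer to $S$ unless
they carry a superscript. A point $x\in S$ is \emph{regular} if $r(x)>0$ and
$\nabla r(x)\ne0$.

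\subsection{Warped products and model spaces}
A \emph{warping function} is a function $w$ on $[0,\infty)$, positive on
$(0,\infty)$, which extends to a smooth odd function with $w'(0)=1$. The model
$M^n_w$ is $\R^n$ with the metric $dt^2+w(t)^2d\theta^2$. We put $\eta=w'/w$.

We shall also use metrics $dt^2+W(t,\theta)^2d\theta^2$ on $\R^n$, where $W>0$
is smooth and equals $w(t)$ for small $t$. The origin is a pole of such a
metric, $t$ is the distance from it, and
\begin{equation}\label{eqWarp}
\Hess^N t=\frac{W_t}{W}\bigl(\langle\cdot,\cdot\rangle-dt^2\bigr),
\qquad K_{o,N}=-\frac{W_{tt}}{W}.
\end{equation}
Here $K_{o,N}$ denotes the sectional curvature of any plane containing the
radial direction.

\subsection{Curvature restrictions}
Let $\alpha$ be the second fundamental form of $S$ and
$H_S=\frac1m\operatorname{tr}\alpha$. At a regular point put
$U=\nabla r/\Vert\nabla r\Vert$ and, following \cite{HMP},
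\[
\T=\Vert\nabla r\Vert,\qquad
\C=-\langle\nabla^Nr,H_S\rangle,\qquad
\B=-\langle\nabla^Nr,\alpha(U,U)\rangle .
\]

\begin{definition}\label{defConst}
\emph{Bounding data} consist of a warping function $w$, a number $\rho_0>0$,
and smooth functions $g,h,\lambda$ on $[\rho_0,\infty)$ with $0<g\le1$. We also
allow $\lambda\equiv+\infty$. The triple $\{N^n,S^m,M^m_w\}$ is a
\emph{comparison constellation} for these data if
\begin{equation}\label{eqK}
K_{o,N}\le-\frac{w''(r)}{w(r)}\quad\text{on }N\setminus\{o\},
\end{equation}
if $S$ has a regular point with $r\ge\rho_0$, and if at every such point
\[
\T\le g(r),\qquad \C\le h(r),\qquad \B\le\lambda(r).
\]
\end{definition}

The choices $g\equiv1$ and $\lambda\equiv\infty$ impose no condition on $\T$
and $\B$. In the constellations of \cite{HMP} the function $r$ is non-constant
on $S$, so they are constellations in the present sense once $\rho_0$ is small.

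\subsection{Hessian and Laplacian comparison analysis}
By \cite[Theorem A]{GW}, the bound \eqref{eqK} implies
$\Hess^Nr\ge\eta(r)(\langle\cdot,\cdot\rangle-dr^2)$. On vectors tangent to $S$
we have $\Hess r=\Hess^Nr+\langle\nabla^Nr,\alpha\rangle$. Hence
\begin{align}
\Delta r&\ge\eta(r)(m-\T^2)-m\,\C,\label{eqLap}\\
\Hess r(U,U)&\ge\eta(r)(1-\T^2)-\B.\label{eqHess}
\end{align}
For the metrics in \eqref{eqWarp} both relations are equalities, with $W_t/W$
in place of $\eta$.

\section{Main results}\label{secMain}

Fix bounding data. For $q\ge0$ define
\[
\M_q=m(\eta-h)+q(\eta-\lambda),\qquad
P_q(t)=w(t)^{-(q+1)}\exp\int_{\rho_0}^t\frac{\M_q}{g^2}.
\]
If $\lambda\equiv\infty$, only $q=0$ is allowed, and $\M_0=m(\eta-h)$.

\begin{definition}\label{defProfile}
A \emph{profile} is a smooth positive function $\tau$ on an interval
$[\rho,R)$, $\rho_0\le\rho<R\le\infty$, such that
\begin{equation}\label{eqProfile}
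\tau\le g\qquad\text{and}\qquad\tau\tau'\ge\eta(1-\tau^2)-\lambda .
\end{equation}
Its \emph{flux}, \emph{length} and \emph{$p$-resistance} are
\begin{gather*}
A_\tau(t)=\exp\int_\rho^t\Bigl(\frac{\M_0}{\tau^2}-\eta\Bigr),\\
L(\tau)=\int_\rho^R\frac{dt}{\tau},\qquad
\Res(\tau)=\int_\rho^R\bigl(A_\tau\,\tau^{p-2}\bigr)^{-a}\,dt .
\end{gather*}
\end{definition}

Our first theorem holds for arbitrary data. No balance condition is assumed.

\begin{theorem}\label{thmMain}
Let $1<p<\infty$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item In every comparison constellation for the given data, $S^m$ is
$p$-hyperbolic.
\item The same holds for those constellations in which $N$ is a model $M^n_w$
and $S$ is an embedded copy of $\R^m$.
\item Every profile has finite $p$-resistance.
\end{enumerate}
\end{theorem}

We say that \emph{condition $(H_q)$ holds on $[\rho,\infty)$} if $\M_q\ge0$
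there, if
\begin{equation}\label{eqI1}
\int_\rho^\infty\bigl(P_q\,g^{p-2-q}\bigr)^{-1/(p-1)}dt<\infty,
\end{equation}
and if, in case $p>q+2$, also
\begin{equation}\label{eqI2}
\int_\rho^\infty\bigl(P_q^2\,\M_q^{p-2-q}\bigr)^{-1/(p+q)}dt<\infty .
\end{equation}
The last integrand is $+\infty$ where $\M_q=0$.

\begin{theorem}\label{thmExplicit}
Let $1<p<\infty$ and consider a comparison constellation. If $(H_q)$ holds on
$[\rho_0,\infty)$ for some $q\ge0$, then $S^m$ is $p$-hyperbolic.
\end{theorem}

For $p\ge2$ and $q=p-2$, the function $P_q^{-1/(p-1)}$ is a constant multiple
of the function $\Lambda$ of \cite{HMP}, and Theorem \ref{thmExplicit} is the
main theorem of that paper. The choice $q=0$ is available for all $p$ and makes
no reference to $\B$. It cannot be improved:

\begin{theorem}\label{thmSharp}
Let $1<p<\infty$ and $\lambda\equiv\infty$. The following are equivalent.
\begin{enumerate}[\rm(i)]
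\item In every comparison constellation with $r$ unbounded on $S$, the
submanifold $S^m$ is $p$-hyperbolic.
\item Condition $(H_0)$ holds on some half-line $[\rho,\infty)$.
\end{enumerate}
If {\rm(ii)} fails, there is a $p$-parabolic counterexample which is properly
embedded in a model $M^n_w$.
\end{theorem}

Minimality is much stronger than the inequality $\C\le0$, but it leads to the
same criterion.

\begin{theorem}\label{thmMinimal}
Let $1<p<\infty$ and let $w$ be a warping function. The following are
equivalent.
\begin{enumerate}[\rm(i)]
\item For every $N$ satisfying \eqref{eqK}, every complete minimal submanifold
$S^m$ of $N$ on which $r$ is unbounded is $p$-hyperbolic.
\item For some $\rho>0$ we have $w'\ge0$ on $[\rho,\infty)$,
$\int_\rho^\infty w^{-(m-1)/(p-1)}dt<\infty$ and, if $p>2$,
$\int_\rho^\infty\bigl(w^{2m-p}(w')^{p-2}\bigr)^{-1/p}dt<\infty$.
\end{enumerate}
If {\rm(ii)} fails, there is a $p$-parabolic counterexample which is a properly
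embedded copy of $\R^m$.
\end{theorem}

The following consequences are proved in Section \ref{secProofs}.

\begin{corollary}\label{corConvex}
Let $1<p<\infty$ and let $N$ satisfy \eqref{eqK} with $w''\ge0$. Suppose that
$S^m$ has a regular point with $r\ge\rho_0$, that $\C\le h(r)$ where
$r\ge\rho_0$, and that $mh\le(m-1)\eta$. If
\[
\int_{\rho_0}^\infty\Bigl(w(t)^{m-1}\exp\Bigl(-m\int_{\rho_0}^th\Bigr)
\Bigr)^{-1/(p-1)}dt<\infty,
\]
then $S$ is $p$-hyperbolic. In particular, if $M^m_w$ is $p$-hyperbolic, then
so is every complete minimal submanifold $S^m$ of $N$.
\end{corollary}

\begin{corollary}\label{corHyp}
Suppose that $K_{o,N}\le-k^2$ with $k>0$, that $r$ is unbounded on $S^m$, and
that $m\,\C\le(m-1)k-c/r$ for large $r$. If $c>p-1$, then $S$ is
$p$-hyperbolic. For $c=p-1$ this is false, already in hyperbolic space.
\end{corollary}

\begin{corollary}\label{corFour}
Let $w(t)=e^{t-\sin t}$ for large $t$. Then $M^m_w$ is $p$-hyperbolic for all
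$p$, but statement {\rm(i)} of Theorem \ref{thmMinimal} holds if and only if
$p<4$.
\end{corollary}

\begin{remark}
For finite $\lambda$ we do not reduce condition (iii) of Theorem \ref{thmMain}
to a closed formula; the conditions $(H_q)$ are then only claimed to be
sufficient. Our examples have large codimension, and the minimal ones lie in a
deformation of $M^n_w$. We make no sharpness claim for hypersurfaces, or for
minimal submanifolds of the model itself.
\end{remark}

\section{The $p$-resistance of profiles}\label{secRes}

With $y=w^2\tau^2$, the second inequality in \eqref{eqProfile} reads
\begin{equation}\label{eqY}
y'\ge2w^2(\eta-\lambda).
\end{equation}
The integrand of $\Res(\tau)$ equals $A_\tau^{-a}\tau^{a-1}$. Its integrability
is unaffected by moving the initial point $\rho$ to the right. We write $c,C$
for positive constants, which may depend on $\tau$.

\begin{lemma}\label{lemLength}
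{\rm(a)} If $\min\{h,\lambda\}>\eta$ at some point, then there is a profile
with $L(\tau)=\Res(\tau)=\infty$.

{\rm(b)} If $\min\{h,\lambda\}\le\eta$ on $[\rho,R)$ and $\tau$ is a profile on
$[\rho,R)$ with $L(\tau)<\infty$, then $\inf A_\tau>0$ and $\Res(\tau)<\infty$.
\end{lemma}

\begin{proof}
(a) Choose $R>\rho_0$ with $h(R)>\eta(R)$ and $\lambda(R)>\eta(R)$. Then
$\tau=R-t$ is a profile on a short interval $[\rho,R)$. It has infinite length,
and $A_\tau\le Ce^{-c/(R-t)}$, so $\Res(\tau)=\infty$.

(b) Since $\tau\le1$, we have $R<\infty$. If $\lambda(R)>\eta(R)$, then
$h\le\eta$ just below $R$. There $(\log A_\tau)'\ge-\eta$, and hence
$\inf A_\tau>0$. If $\lambda(R)\le\eta(R)$, then \eqref{eqY} gives
$y'\ge-2C(R-t)$. Thus $y-C(R-t)^2$ is non-decreasing, and $y$ has a limit at
$R$. If the limit were $0$, we would have $y\le C(R-t)^2$ and $L(\tau)=\infty$.
So $\tau$ is bounded away from $0$, and again $\inf A_\tau>0$. In both cases
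$\Res(\tau)\le C\int\tau^{a-1}\le C\,L(\tau)$.
\end{proof}

\begin{lemma}\label{lemFinite}
If $(H_q)$ holds on $[\rho_0,\infty)$, then every profile has finite
$p$-resistance.
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{eqZ}
z=\tau^{-2}-g^{-2}\ge0,\qquad Z(t)=\int_\rho^t\M_q\,z\ge0,\qquad
\beta=\frac{p-2-q}{2(p-1)}<\frac12 .
\end{equation}
By \eqref{eqProfile},
\[
\bigl(\log(A_\tau\tau^q)\bigr)'\ge\frac{\M_q}{\tau^2}-(q+1)\eta
=(\log P_q)'+Z'.
\]
Therefore
\[
\Res(\tau)=\int_\rho^R(A_\tau\tau^q)^{-a}\tau^{-2\beta}
\le C\int_\rho^RP_q^{-a}e^{-aZ}\tau^{-2\beta}.
\]
If $\beta\le0$, then $\tau^{-2\beta}\le g^{-2\beta}$ and \eqref{eqI1} applies.
If $\beta>0$, then $\tau^{-2\beta}\le g^{-2\beta}+z^\beta$, and the first term
is again handled by \eqref{eqI1}. For the second, note that $\M_q>0$ a.e.\ by
\eqref{eqI2}. H\"older's inequality gives
\[
\int_\rho^RP_q^{-a}e^{-aZ}z^\beta\le
\Bigl(\int_\rho^R\bigl(P_q^{-a}\M_q^{-\beta}\bigr)^{\frac1{1-\beta}}\Bigr)^{1-\beta}
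\Bigl(\int_\rho^RZ'e^{-aZ/\beta}\Bigr)^{\beta}.
\]
The last integral is at most $\beta/a$. Since $1-\beta=a(p+q)/2$, the other
integrand on the right is that of \eqref{eqI2}.
\end{proof}

\begin{lemma}\label{lemInfinite}
Let $\lambda\equiv\infty$. If $(H_0)$ fails on every half-line, then some
profile on $[\rho_0,\infty)$ has infinite $p$-resistance.
\end{lemma}

\begin{proof}
Every smooth $z\ge0$ defines a profile by $\tau^{-2}=g^{-2}+z$. In the notation
\eqref{eqZ} with $q=0$, its flux is $A_\tau=cP_0e^Z$. There are three cases.

Suppose that $\M_0<0$ at points tending to infinity. Choose disjoint compact
intervals $J_1<J_2<\cdots$ tending to infinity on which $\M_0<0$, and non-zero
bump functions $\varphi_k\ge0$ supported in $J_k$. Put $z=\sum c_k\varphi_k$.
The contribution to $\Res(\tau)$ of the gap between $J_k$ and $J_{k+1}$ depends
only on $c_1,\dots,c_k$, and tends to infinity with $c_k$. So we can choose the
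$c_k>0$ successively to make each contribution at least $1$.

If \eqref{eqI1} fails, take $z=0$.

In the remaining case $p>2$, $\M_0\ge0$ for large $t$, and \eqref{eqI2} fails
on every half-line. For $\delta>0$ put
$Q=\bigl(P_0^{-a}(\M_0+\delta)^{-\beta}\bigr)^{1/(1-\beta)}$. By monotone
convergence, we can choose $\delta$ and a cut-off function $0\le\zeta\le1$,
compactly supported in any prescribed half-line on which $\M_0\ge0$, so that
$I=\int\zeta Q$ is as large as we wish. The function
\[
z_k=\frac{2^{-k}}{I}\,\zeta\,
\Bigl(\frac{P_0^{-a}}{\M_0+\delta}\Bigr)^{1/(1-\beta)}
\]
satisfies $\int\M_0z_k\le2^{-k}$ and
$\int P_0^{-a}z_k^\beta\ge2^{-k\beta}I^{1-\beta}$. The latter is at least $1$
if $I$ is large. Choose such $z_k$ with disjoint supports tending to infinity,
and let $z=\sum_{k\ge1}z_k$. Then $Z\le1$, so
$\Res(\tau)\ge c\int P_0^{-a}z^\beta=\infty$.
\end{proof}

The next lemma prepares a profile for the constructions of Section \ref{secEx}.

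\begin{lemma}\label{lemThin}
Let $\tau$ be a profile on $[\rho,R)$ with $\Res(\tau)=\infty$. There is a
function $\tilde\tau$ on $[\rho,R)$ with the following properties:
$\tilde\tau^2$ is smooth; $\tilde\tau(\rho)=0$; $(\tilde\tau^2)'(\rho)$ exceeds
any given number; $0<\tilde\tau<\tau$ on $(\rho,R)$; and on each $[\rho_1,R)$,
$\rho_1>\rho$, the function $\tilde\tau$ is a profile of infinite
$p$-resistance.
\end{lemma}

\begin{proof}
Set $w^2\tilde\tau^2=y-\varepsilon$, where $\varepsilon$ is smooth and
non-increasing, $\varepsilon(\rho)=y(\rho)$, $\varepsilon'(\rho)$ is very
negative, and $0<\varepsilon<y$ on $(\rho,R)$. This preserves \eqref{eqY}. Near
$R$ we may take $\varepsilon$ below any given positive continuous function. We
take it so small that, near $R$, $\tilde\tau\ge\tau/2$ and
$|\M_0|(\tilde\tau^{-2}-\tau^{-2})$ is integrable. The two resistance
integrands are then comparable near $R$.
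\end{proof}

\section{Comparison along gradient lines}\label{secFlow}

Consider a comparison constellation and radii $\rho_0\le\rho<R\le\infty$. The
regular points with $r=\rho$ form a hypersurface of $S$. Let $\Sigma$ be a
precompact open subset of this hypersurface, with area element $d\sigma$.

The forward integral curve of $\nabla r$ from $x\in\Sigma$ exists for all time,
because $S$ is complete and $\T\le1$. It never meets a zero of $\nabla r$, so
$r$ increases strictly along it to a limit $r_\infty(x)\le\infty$. Put
$R_x=\min\{R,r_\infty(x)\}$ and parametrize the curve by $t=r$. This gives an
integral curve $\gamma_x\colon[\rho,R_x)\to S$ of $Y=\nabla r/\T^2$. Define
\[
\tau_x(t)=\T(\gamma_x(t)).
\]
We have $\tau_x\tau_x'=\frac12Y(\T^2)=\Hess r(U,U)$. By \eqref{eqHess},
$\tau_x$ is a profile. The time parameter of the flow of $\nabla r$ is
$\int\tau_x^{-2}dt$, so
\begin{equation}\label{eqTime}
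\int_\rho^{R_x}\tau_x^{-2}\,dt=\infty\qquad\text{if }R_x<R .
\end{equation}

\begin{proposition}\label{propFlow}
Suppose that $\min\{h,\lambda\}\le\eta$ on $[\rho,R)$. Let $u\in C_0^\infty(S)$
satisfy $u\ge1$ on $\Sigma$ and $r<R$ on $\supp u$. Then, with the convention
$\infty^{1-p}=0$,
\[
\int_S\Vert\nabla u\Vert^p\,d\mu\ge
\int_\Sigma\T(x)\,\Res(\tau_x)^{1-p}\,d\sigma(x).
\]
\end{proposition}

\begin{proof}
The map $(x,t)\mapsto\gamma_x(t)$ is injective, since a gradient line meets the
level $r=\rho$ only once. Write the pull-back of $d\mu$ as
$j(x,t)\,d\sigma\,dt$. Then $j(x,\rho)=1/\T(x)$ and
\[
\partial_t\log j=\Div Y=\frac{\Delta r}{\tau_x^2}-2\frac{\tau_x'}{\tau_x}.
\]
By \eqref{eqLap}, $\partial_t\log(j\tau_x^2)\ge\M_0/\tau_x^2-\eta$. Hence
$j\ge\T(x)A_{\tau_x}\tau_x^{-2}$, and for every Borel function $F\ge0$ on $S$,
\begin{equation}\label{eqFubini}
\int_SF\,d\mu\ge\int_\Sigma\T(x)\int_\rho^{R_x}
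F(\gamma_x)\,A_{\tau_x}\tau_x^{-2}\,dt\,d\sigma .
\end{equation}
Moreover, $\tau^{-1}=(A_\tau\tau^{-2})^{1/p}(A_\tau\tau^{p-2})^{-1/p}$. So
H\"older's inequality gives
\begin{equation}\label{eqHolder}
\Bigl(\int_\rho^{R_x}\frac{F(\gamma_x)}{\tau_x}\,dt\Bigr)^p\le
\Res(\tau_x)^{p-1}\int_\rho^{R_x}F(\gamma_x)^pA_{\tau_x}\tau_x^{-2}\,dt
\end{equation}
whenever $\Res(\tau_x)<\infty$.

Let $E$ be the Borel set of those $x\in\Sigma$ for which $\Res(\tau_x)<\infty$
and $\gamma_x$ stays in $\supp u$. We claim that $\sigma(E)=0$. Let $x\in E$,
so that $R_x<R$, and put $v(x)=\int_\rho^{R_x}A_{\tau_x}\tau_x^{-2}dt$. If
$v(x)$ were finite, \eqref{eqHolder} with $F=1$ would give $L(\tau_x)<\infty$.
Lemma \ref{lemLength}(b) would then give $\inf A_{\tau_x}>0$, and
\eqref{eqTime} would give $v(x)=\infty$. Thus $v=\infty$ on $E$. On the other
hand, $\int_E\T v\,d\sigma\le\mu(\supp u)<\infty$ by \eqref{eqFubini}. This
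proves the claim.

Now let $x\notin E$ and $\Res(\tau_x)<\infty$. Along $\gamma_x$ the function
$u$ passes from a value $\ge1$ to $0$. As $\gamma_x$ has speed $1/\tau_x$, the
left side of \eqref{eqHolder} with $F=\Vert\nabla u\Vert$ is at least $1$. It
remains to insert this in \eqref{eqFubini} with $F=\Vert\nabla u\Vert^p$.
\end{proof}

\section{Parabolic examples}\label{secEx}

We use Nash's theorem \cite{Na} in the following form: every smooth Riemannian
$m$-manifold admits a smooth isometric immersion into $\R^k$, where $k$ depends
only on $m$. By an embedding we mean an immersion which is a homeomorphism onto
its image.

\begin{lemma}\label{lemNash}
There is $n=n(m)$ such that every smooth Riemannian metric $G$ on $\R^m$ is
induced by an embedding into the unit sphere $\Sph^{n-1}$.
\end{lemma}

\begin{proof}
Let $l=m+1+k$. Using a partition of unity, choose a smooth function
$\varepsilon>0$ so small, together with its differential, that the map
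$F_0(x)=\varepsilon(x)(1,x)\in\R^{m+1}$ satisfies $|F_0|<l^{-1/2}$ and
$G-|dF_0|^2>0$. Let $F_1$ be an isometric immersion of $G-|dF_0|^2$ into
$\R^k$. Compose $(F_0,F_1)$ with the isometric immersion
$\R^l\to\Sph^{2l-1}$, $(z_j)\mapsto l^{-1/2}(e^{i\sqrt l\,z_j})$. The
composition is an embedding, because $F_0(x)$, and hence $x$, can be recovered
continuously from its value at $x$.
\end{proof}

Both constructions below start from a function $\tau\colon[\rho,R)\to[0,1)$
such that $\tau^2$ is smooth, $\tau(\rho)=0$, $(\tau^2)'(\rho)=2\kappa>0$,
$\tau>0$ on $(\rho,R)$, and $\int^Rdt/\tau=\infty$. Let $r(s)$ solve
\[
r''=\tfrac12(\tau^2)'(r),\qquad r(0)=\rho,\quad r'(0)=0 .
\]
This function is smooth and even, satisfies $r'=\tau(r)$ for $s\ge0$, and maps
$[0,\infty)$ onto $[\rho,R)$. Let $f$ be any warping function, and let $S$ be
$\R^m$ with the complete metric $G=ds^2+f(s)^2d\theta^2$. Then $r$ is a smooth
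function on $S$, and
\begin{equation}\label{eqRot}
\Vert\nabla r\Vert=\tau(r),\qquad\Hess r(U,U)=r''=(\tau\tau')(r),\qquad
\Delta r=r''+(m-1)\frac{f'}{f}r'.
\end{equation}
Since $\tau<1$, the tensor $G-dr^2$ is a Riemannian metric. In the variable
$t=r(s)$ we obtain
\begin{equation}\label{eqRotRes}
\frac{d}{dt}\log(f^{m-1}\tau)=\frac{\Delta r}{\tau^2},\qquad
\int^\infty f^{-a(m-1)}ds=\int^R(f^{m-1}\tau)^{-a}\tau^{a-1}dt .
\end{equation}

\subsection{Examples in model spaces}

\begin{proposition}\label{propModelEx}
Suppose that some profile on $[\rho,R)$ has infinite length and infinite
$p$-resistance. Then there is a comparison constellation in which $N=M^n_w$ and
$S$ is an embedded $p$-parabolic copy of $\R^m$. If $R=\infty$, the embedding
is proper.
\end{proposition}

\begin{proof}
Let $\tau$ be the function given by Lemma \ref{lemThin}, with
$\kappa>\max\{0,\M_0(\rho)\}$, and define $r(s)$ as above. The function
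\[
\varphi(s)=\frac{\M_0(r)-\eta(r)(r')^2-r''}{r'},\qquad s>0,
\]
is negative near $0$. Hence we can choose $f$ with $f(s)=s$ near $0$, with
$(m-1)f'/f\ge\varphi$ everywhere, and with equality for large $s$. By
\eqref{eqRot},
\begin{equation}\label{eqExLap}
\Delta r\ge\M_0(r)-\eta(r)\tau(r)^2,
\end{equation}
with equality for large $s$. By \eqref{eqRotRes}, $f^{m-1}\tau$ is a constant
multiple of $A_\tau$ near $R$, and $S$ is $p$-parabolic.

Let $\Phi\colon\R^m\to\Sph^{n-1}$ be an embedding which induces the metric
$(G-dr^2)/w(r)^2$. Then $(r,\Phi)$ is an isometric embedding of $S$ into
$M^n_w$, with extrinsic distance $r$. It is proper if $R=\infty$. We have
$\T=\tau(r)\le g(r)$. In the model, \eqref{eqLap} and \eqref{eqHess} are
equalities. So \eqref{eqExLap} gives $\C\le h(r)$, while \eqref{eqRot} and
\eqref{eqProfile} give $\B\le\lambda(r)$.
\end{proof}

\subsection{Minimal examples}
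The radial curvature in \eqref{eqWarp} involves no derivatives of $W$ in
$\theta$. We use these derivatives to cancel the mean curvature.

\begin{proposition}\label{propMinEx}
Take $\rho_0=1$, $g\equiv1$, $h\equiv0$, $\lambda\equiv\infty$, and suppose
that some profile on $[1,\infty)$ has infinite $p$-resistance. Then some
manifold $N$ satisfying \eqref{eqK} contains a properly embedded, minimal,
$p$-parabolic copy of $\R^m$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemThin} there is a profile $\tau<1$ on $[2,\infty)$ with
$\Res(\tau)=\infty$. Fix $\rho\in(0,1)$ with $\eta(\rho)>0$.

\emph{Step 1: auxiliary functions.} Take a locally finite family of functions
$\chi_k\ge0$ in $C_0^\infty(0,\infty)$ with $\sum\chi_k=1$ on $[\rho,\infty)$
and supports tending to infinity. Take $s_k\to\infty$ with
$0<s_k<\min\supp\chi_k$. Let $\omega$ be smooth and non-decreasing, zero on
$(-\infty,0]$ and positive on $(0,\infty)$. For $\delta_k>0$ put
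\[
u_k(t)=\delta_k\int_0^t\frac{\omega(t'-s_k)}{w(t')^2}\,dt' .
\]
Then $(w^2u_k')'\ge0$, $u_k=0$ on $[0,s_k]$, and $u_k>0$ on $\supp\chi_k$. On
$[\rho,\infty)$ define
\[
e=\sum u_k\chi_k>0,\qquad \tilde w=w(1+e),\qquad
\tilde\eta=\eta+\frac{\sum u_k'\chi_k}{1+e}\ge\eta .
\]
Choose the $\delta_k$ so small that
\begin{equation}\label{eqSmall}
\int_2^\infty(\tilde\eta-\eta)\,\tau^{-2}\,dt<\infty .
\end{equation}

\emph{Step 2: the intrinsic metric.} Extend $\tau^2$ smoothly to
$[\rho,\infty)$ so that $0<\tau<1$ on $(\rho,\infty)$, $\tau(\rho)=0$ and
$\kappa=\tilde\eta(\rho)$. Define $r(s)$ as before, and define $f$ by
\[
(m-1)\frac{f'}{f}=\frac{\tilde\eta(r)\bigl(m-(r')^2\bigr)-r''}{r'} .
\]
Because $r''(0)=\tilde\eta(\rho)$, the right side is $(m-1)/s$ plus a smooth
odd function. So $f$ can be normalized to be a warping function. By
\eqref{eqRot},
\begin{equation}\label{eqMinLap}
\Delta r=\tilde\eta(r)\bigl(m-\tau(r)^2\bigr).
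\end{equation}
By \eqref{eqRotRes} and \eqref{eqSmall}, $f^{m-1}\tau$ is comparable to
$A_\tau$ on $[2,\infty)$. Hence $S=(\R^m,G)$ is $p$-parabolic.

\emph{Step 3: the ambient metrics.} Let $\Phi\colon\R^m\to\Sph^{n-1}$ be an
embedding which induces $(G-dr^2)/\tilde w(r)^2$. The normal exponential map of
$\Phi$ is a diffeomorphism from a neighbourhood $\mathcal U$ of the zero
section onto an open subset of the sphere. Let $\zeta\ge0$ be a smooth function
on the normal bundle which equals $1$ near the zero section, is supported in
$\mathcal U$, and has compact support over each compact subset of $\R^m$. For a
smooth normal field $\xi$ along $\Phi$, set
\[
v_k(\exp\nu)=\chi_k(r(x))\,\zeta(\nu)\exp\langle\xi(x),\nu\rangle,
\qquad\nu\in\mathcal U\text{ normal at }x,
\]
where the inner product is that of the unit sphere. Since $r$ is proper on
$\R^m$, the function $v_k$ has compact support and extends by zero to a smooth
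non-negative function on $\Sph^{n-1}$. Put
\[
E_\xi(t,\theta)=\sum_ku_k(t)v_k(\theta),\qquad W_\xi=w(1+E_\xi),\qquad
\mathbf g_\xi=dt^2+W_\xi^2\,d\theta^2 .
\]
The sum is locally finite in $t$ and vanishes for small $t$. So $\mathbf g_\xi$
is a metric on $\R^n$ of the type considered in \eqref{eqWarp}. It satisfies
\eqref{eqK}, because
\[
w\,\partial_t^2W_\xi-w''\,W_\xi=\partial_t(w^2\partial_tE_\xi)
=\sum_k(w^2u_k')'\,v_k\ge0 .
\]

Let $X=(r,\Phi)$. As $v_k(\Phi(x))=\chi_k(r(x))$, we have
$W_\xi=\tilde w(r)$ and $\partial_tW_\xi/W_\xi=\tilde\eta(r)$ along $X$,
whatever $\xi$ is. Thus $X$ is a proper isometric embedding of $S$ for every
$\mathbf g_\xi$. Let $H_\xi$ be its mean curvature vector. Comparing
\eqref{eqMinLap} with the equality case of \eqref{eqLap}, we see that
$H_\xi\perp\partial_t$. Since $H_\xi$ is also normal to $X$, it can be regarded
as a normal field along $\Phi$.

\emph{Step 4: the choice of $\xi$.} Let $\mathbf g_0$, $W_0$, $H_0$ correspond
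to $\xi=0$, and put $\psi=\log(W_\xi/W_0)$. Then
\[
\mathbf g_\xi=\mathbf g_0+(\exp(2\psi)-1)(\mathbf g_0-dt^2).
\]
The function $\psi$ vanishes at all points $(t,\Phi(x))$. At $X(x)$ its
derivative in a direction $\nu$ normal to $\Phi$ is
$\frac{e}{1+e}\langle\xi,\nu\rangle$. So along $X$,
\[
\operatorname{grad}\psi=\frac{e}{(1+e)\,\tilde w^2}\,\xi .
\]
Along $X$ the two metrics agree, and the $\mathbf g_0$-covariant derivative of
their difference is $2\,d\psi\otimes(\mathbf g_0-dt^2)$. For a vector $V$
tangent to $X$ we have $d\psi(V)=0$. The Koszul formula therefore shows that
the difference of the two connections, evaluated on $(V,V)$, is
$-(\Vert V\Vert^2-dt(V)^2)\operatorname{grad}\psi$. Taking the trace gives
\[
mH_\xi=mH_0-(m-\tau^2)\,\frac{e}{(1+e)\,\tilde w^2}\,\xi .
\]
The coefficient of $\xi$ is smooth and nowhere zero, and $H_0$ is a normal
field along $\Phi$. Hence we can choose $\xi$ so that $H_\xi=0$.
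\end{proof}

\section{Proofs of the theorems and corollaries}\label{secProofs}

\begin{proof}[\bf Proof of Theorem \ref{thmMain}]
Assume (iii). By Lemma \ref{lemLength}(a), $\min\{h,\lambda\}\le\eta$
everywhere. Given a constellation, choose a regular point with
$r=\rho\ge\rho_0$ and a small neighbourhood $\Sigma$ of it in its level set.
Proposition \ref{propFlow} with $R=\infty$ gives
\[
\pCap(\bar\Sigma,S)\ge\int_\Sigma\T\,\Res(\tau_x)^{1-p}\,d\sigma>0,
\]
since the integrand is positive everywhere. This proves (i), and (i) clearly
implies (ii).

If (iii) fails, there is a profile of infinite resistance and infinite length.
This follows from Lemma \ref{lemLength}(a) if $\min\{h,\lambda\}>\eta$
somewhere, and from Lemma \ref{lemLength}(b) otherwise. By Proposition
\ref{propModelEx}, (ii) fails.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmExplicit}]
Combine Lemma \ref{lemFinite} with Theorem \ref{thmMain}.
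\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmSharp}]
If $r$ is unbounded on the connected manifold $S$, there are regular points
with $r$ arbitrarily large. So under (ii) we may replace $\rho_0$ by $\rho$ and
apply Theorem \ref{thmExplicit}. If (ii) fails, Lemma \ref{lemInfinite} gives a
profile on $[\rho_0,\infty)$ of infinite resistance. Its length is infinite
because $\tau\le1$, so Proposition \ref{propModelEx} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmMinimal}]
For $g\equiv1$ and $h\equiv0$ we have $\M_0=m\eta$ and $P_0=cw^{m-1}$. Thus
(ii) says that $(H_0)$ holds on some half-line, and it implies (i) by Theorem
\ref{thmSharp}. If (ii) fails, apply Lemma \ref{lemInfinite} and Proposition
\ref{propMinEx}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{corConvex}]
Take $g\equiv1$ and $\lambda\equiv\infty$. The integral hypothesis is
\eqref{eqI1} with $q=0$. Convexity gives $\M_0\ge\eta\ge1/t$, and
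$(\log P_0)'=\M_0-\eta\ge0$. So $P_0^{-a}$ is non-increasing and integrable,
and hence $tP_0^{-a}$ is bounded. For $p>2$ the integrand in \eqref{eqI2} is
\[
P_0^{-a}\bigl(P_0^{-a}/\M_0\bigr)^{(p-2)/p}\le
P_0^{-a}\bigl(tP_0^{-a}\bigr)^{(p-2)/p}\le CP_0^{-a}.
\]
Theorem \ref{thmExplicit} now applies. On a minimal submanifold, $r$ is
non-constant by \eqref{eqLap}, because $\eta>0$. So a regular point exists, and
we may take $h\equiv0$ and $\rho_0$ small.
\end{proof}

\begin{proof}[\bf Proof of Corollaries \ref{corHyp} and \ref{corFour}]
For $w=k^{-1}\sinh kt$, $g\equiv1$ and $mh=(m-1)k-c/t$, the function $P_0$ is
comparable to $t^c$. Corollary \ref{corConvex} applies if $c>p-1$. If $c=p-1$,
then \eqref{eqI1} fails, and Theorem \ref{thmSharp} gives the example.

For $w=e^{t-\sin t}$ we have $w'\ge0$, and the first integral in Theorem
\ref{thmMinimal} converges. The second has integrand
$w^{-2(m-1)/p}(1-\cos t)^{-(p-2)/p}$. It converges on a half-line if and only
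if $2(p-2)/p<1$, that is, $p<4$.
\end{proof}

\section{$p$-capacity bounds}\label{secBounds}

Consider a comparison constellation with $\lambda\equiv\infty$, and let
$\rho_0\le\rho<R\le\infty$. Let $D_\rho$ be a precompact component of
$\{r<\rho\}\subset S$ whose boundary consists of regular points. Let $D_R$ be
the component of $\{r<R\}$ containing it, so that $D_\infty=S$. With $A_g$ the
flux of the profile $g$ on $[\rho,R)$, put
\[
\Lambda=(A_g\,g^{p-2})^{-a},\qquad V(t)=\int_t^R\Lambda .
\]

\begin{theorem}\label{thmCap}
Suppose that $V(\rho)<\infty$ and that, on $[\rho,R)$, we have $\M_0\ge0$ and
\begin{equation}\label{eqCapCond}
(p-2)\,g^2\Lambda\le2\,\M_0V .
\end{equation}
The last condition is automatic for $p\le2$. Then
\[
\pCap(\bar D_\rho,D_R)\ge V(\rho)^{1-p}
\int_{\partial D_\rho}\Vert\nabla r\Vert\,d\sigma .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{propFlow} with $\Sigma=\partial D_\rho$, it suffices to
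show that $\Res(\tau)\le V(\rho)$ for every profile on an interval
$[\rho,R')\subset[\rho,R)$. In the notation \eqref{eqZ} with $q=0$, the
integrand of $\Res(\tau)$ is $\Lambda e^{-aZ}(1+g^2z)^\beta$. For $p\le2$ this
is at most $\Lambda$. For $p>2$ we have $\beta=a(p-2)/2\in(0,1)$. By concavity
and \eqref{eqCapCond}, the integrand is then at most
\[
e^{-aZ}\bigl(\Lambda+\beta g^2\Lambda z\bigr)\le
e^{-aZ}\bigl(\Lambda+a\M_0zV\bigr)=-\bigl(e^{-aZ}V\bigr)'.
\]
Integration finishes the proof.
\end{proof}

For $p=2$ this is the capacity estimate of \cite{HMP}. For other values of $p$
it yields the following sharp comparison. Here $B^w_\rho$ is the ball of radius
$\rho$ in the simply connected $m$-dimensional space form of curvature $-k^2$.

\begin{corollary}\label{corCap}
Let $S^m$ be a complete minimal submanifold of $N$, where $K_{o,N}\le-k^2\le0$.
Then
\begin{equation}\label{eqSharpCap}
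\pCap(\bar D_\rho,D_R)\ge\frac{\Vol(D_\rho)}{\Vol(B^w_\rho)}\,
\pCap(\bar B^w_\rho,B^w_R)
\end{equation}
for all $R\le\infty$ if $1<p\le2$, and for $R=\infty$ if $p>2$.
\end{corollary}

\begin{proof}
Take $w=k^{-1}\sinh kt$ (or $w=t$ if $k=0$), $g\equiv1$ and $h\equiv0$. Then
$\M_0=m\eta$ and $\Lambda=(w/w(\rho))^{-a(m-1)}$. By \eqref{eqModelCap},
\[
V(\rho)^{1-p}=\pCap(\bar B^w_\rho,B^w_R)/\Vol(\partial B^w_\rho),
\]
and we may assume $V(\rho)<\infty$. Since $\eta$ is decreasing, we have
$\Lambda(t')\ge\Lambda(t)e^{-a(m-1)\eta(t)(t'-t)}$ for $t'\ge t$. For
$R=\infty$ this gives $V\ge(p-1)\Lambda/((m-1)\eta)$, and \eqref{eqCapCond}
follows. So Theorem \ref{thmCap} applies in both cases.

It remains to bound $\int_{\partial D_\rho}\Vert\nabla r\Vert$, for which we
recall a standard argument (cf.\ \cite{Pa}). Let
$\phi(t)=w(t)^{1-m}\int_0^tw^{m-1}$. Then $\phi'=1-(m-1)\eta\phi$, and
$m\eta\phi\ge1$ because $w$ is convex. By \eqref{eqLap},
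\[
\Div(\phi(r)\nabla r)\ge(1-m\eta\phi)\T^2+m\eta\phi\ge1 .
\]
Hence $\Vol(D_\rho)\le\phi(\rho)\int_{\partial D_\rho}\Vert\nabla r\Vert\,
d\sigma$. Finally, $\phi(\rho)=\Vol(B^w_\rho)/\Vol(\partial B^w_\rho)$.
\end{proof}

\begin{remark}
Equality holds in \eqref{eqSharpCap} for totally geodesic subspaces through $o$
in a space form. If $o\in D_\rho$, the volume quotient is at least $1$ by the
monotonicity formula. For $p>2$ the restriction on $R$ cannot be dropped.
Indeed, let $S$ be an affine $m$-plane at distance $d\in(0,\rho)$ from $o$ in
Euclidean space, and put $T_0=(1-d^2/\rho^2)^{1/2}<1$. The volume quotient is
$T_0^m$, whereas the quotient of the two capacities tends to $T_0^{m+p-2}$ as
$R\downarrow\rho$.
\end{remark}

\end{document}
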